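\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Isoperimetric inequality for small minimal surfaces]{The sharp isoperimetric inequality for small minimal surfaces in Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

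\begin{abstract}
We prove that $4\pi A\le L^2+\kappa A^2$ for every compact minimal surface of small area in a Riemannian manifold with bounded geometry and sectional curvature at most $\kappa$. The codimension, the topology of the surface, the number of its boundary curves and the sign of $\kappa$ are arbitrary. Equality holds only for totally geodesic round disks of curvature $\kappa$.
\end{abstract}

\maketitle

\section{Introduction and main results}
This paper settles the isoperimetric problem for minimal surfaces of small area in a Riemannian manifold. The result is a counterpart, for minimal surfaces of any codimension, of the comparison theorem of Morgan and Johnson \cite{MJ} for domains of small volume (see also \cite{ADNR}).

Let $\Sigma$ be a compact minimal surface of area $A$ and boundary length $L$, in a manifold with sectional curvature at most $\kappa$. By the Gauss equation, the curvature of $\Sigma$ is also at most $\kappa$. If $\Sigma$ is a disk, it follows from the work of Carleman \cite{carleman} and Bol \cite{bol} that
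\begin{equation}\label{iso}
4\pi A\le L^2+\kappa A^2 .
\end{equation}
For other topologies an intrinsic curvature bound is not enough, as a long flat cylinder shows. It is a long-standing problem whether minimal surfaces satisfy \eqref{iso} regardless of their topology, for instance in a Cartan--Hadamard manifold or in a hemisphere (cf.\ Choe's survey \cite{choe.survey}).

In euclidean space, \eqref{iso} was proved under connectivity assumptions on the boundary by Li, Schoen and Yau \cite{LSY} and by Choe \cite{choe.radial}. Brendle \cite{brendle} removed these assumptions in codimension at most two, and arbitrary codimension is treated in the recent preprint \cite{flat}. Less is known in curved spaces. Choe and Gulliver proved \eqref{iso} in hyperbolic space when the boundary is radially connected \cite{CG1}. In \cite{CG2} they obtained a version in the sphere for a modified area, and a version in variable curvature with $2\pi$ in place of $4\pi$. Choe \cite{choe.riem} proved \eqref{iso} in simply connected manifolds with $\kappa\le0$, for surfaces with one or two boundary curves. In hyperbolic space, the inequality with the euclidean constant is proved up to codimension four in \cite{hyp}. Finally, the Cartan--Hadamard conjecture for domains has recently been resolved \cite{openai}. That proof deforms the boundary freely in the ambient space, which in general cannot be done with a minimal surface.

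\begin{definition}
By a \emph{minimal surface} in $M$ we mean a smooth immersion $\Sigma\looparrowright M$, with vanishing mean curvature vector, of a non-empty compact surface with (possibly empty) boundary. It need not be connected, orientable, embedded or stable. We call it a \emph{model disk of curvature $\kappa$} if it is totally geodesic and isometric to a round disk in the simply connected surface $\mathbb M^2_\kappa$ of constant curvature $\kappa$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
For every $N\ge2$ there is $A_0=A_0(N)>0$ with the following property. Let $M$ be a complete $N$-dimensional Riemannian manifold with sectional curvature $|K|\le1$ and injectivity radius at least $1$. Let $\Sigma\looparrowright M$ be a minimal surface of area $A\le A_0$ and boundary length $L$. If $K\le\kappa$ on $M$, or just along the minimizing geodesics joining points of $\Sigma$, then
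\[
4\pi A\le L^2+\kappa A^2 .
\]
Equality holds if and only if $\Sigma$ is a model disk of curvature $\kappa$.
\end{theorem}

\begin{remark}
After rescaling, the theorem applies to every closed manifold, to its coverings, and to every homogeneous space. The bound $K\le\kappa$ is not required to be strict, and there is no error term. The lower curvature bound affects only the threshold $A_0$, which does not depend on the topology of $\Sigma$.

We do not compute $A_0$, and we do not prove \eqref{iso} for surfaces of arbitrary area in Cartan--Hadamard manifolds. Under the hypotheses of Theorem \ref{main} some restriction on the area is necessary, as shown by a totally geodesic torus in a flat torus.
\end{remark}

The proof has three steps. First, a logarithmic potential with its slope cut off gives an almost sharp euclidean inequality, with an extra term that measures how far the chords of $\Sigma$ are from being tangent. For a small counterexample this term must be small. Second, the same term bounds the measure of the flats of codimension two that meet $\Sigma$ more than once. Hence most flats that meet $\Sigma$ are linked with $\partial\Sigma$, and the Banchoff--Pohl inequality forces one boundary curve to carry almost all the length. Third, we compare $\Sigma$ with a cone over this curve, as Choe and Gulliver do in \cite{choe.radial,CG1}. This comparison has no error terms. For a suitable vertex, the short boundary curves contribute less to the area than \eqref{iso} allows them to.

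\subsection{Cartan--Hadamard manifolds}
The following removes the restriction on the number of boundary curves from the theorem of \cite{choe.riem}, when the boundary is short. It applies in particular to all symmetric spaces of non-compact type.

\begin{coro}
There is $L_0=L_0(N)>0$ such that, if $M^N$ is complete and simply connected with $-b^2\le K\le\kappa\le0$, then every minimal surface in $M$ with $bL\le L_0$ satisfies \eqref{iso}.
\end{coro}
\begin{proof}
By \cite{HS} we have $\sqrt A\le c_0L$ with an absolute constant $c_0$. Take $L_0=\sqrt{A_0}/c_0$, rescale the metric so that $L=L_0$, and apply Theorem \ref{main}.
\end{proof}

\subsection{Surfaces in a small ball}
Locally, no assumption on the area or on the length is needed.

\begin{coro}
Let $M$ be any Riemannian manifold with $K\le\kappa$. Every point of $M$ has a neighborhood in which all minimal surfaces satisfy \eqref{iso}.
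\end{coro}
\begin{proof}
A neighborhood of the point is isometric to an open set of a closed manifold, which we rescale so that Theorem \ref{main} applies. In this neighborhood take a strongly convex ball of radius $\rho$ on which $\Hess(r^2/2)\ge1/2$, where $r$ is the distance to the center. Let $\Sigma$ be a minimal surface in the ball. If $A\le A_0$ we use Theorem \ref{main}. Otherwise, the divergence theorem gives $A\le\rho L$. Choosing $\rho^{-2}\ge4\pi/A_0+|\kappa|$, we get $L^2\ge4\pi A+|\kappa|A^2$.
\end{proof}

\section{The space of flats}\label{flats}
This section takes place in euclidean space $\R^n$. Let $p\colon\R^n\to\R^2$ be a random linear map whose entries are independent standard Gaussian variables. We define a measure $d\ell$ on the space $\mathcal L$ of affine subspaces of codimension two by
\[
\int_{\mathcal L}\phi(\ell)\,d\ell=\mathbb E\int_{\R^2}\phi(p^{-1}(z))\,dz .
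\]
It is invariant under rigid motions. The determinant $\xi$ of a standard Gaussian $2\times2$ matrix satisfies $\mathbb E|\xi|=1$ and $\mathbb E\,\xi^2=2$. Hence the area formula gives the Crofton formula
\begin{equation}\label{crofton}
\int_{\mathcal L}\#(\ell\cap G)\,d\ell=\area(G)
\end{equation}
for every Borel subset $G$ of a surface. With this normalization, the inequality of Banchoff and Pohl \cite{BP} states that every smooth closed curve $\Gamma$ in $\R^n$ satisfies
\begin{equation}\label{bp}
\int_{\mathcal L}\lambda^2(\ell,\Gamma)\,d\ell\le\frac{\length(\Gamma)^2}{4\pi}.
\end{equation}
Here $\lambda$ is the linking number; for $\ell=p^{-1}(z)$ it is, up to sign, the winding number of $p(\Gamma)$ around $z$.

For an oriented surface, the difference between the integrals in \eqref{crofton} and \eqref{bp} is an integral over pairs of points. This is due to Pohl \cite{pohl}, and to Solanes \cite{solanes} in hyperbolic space. We need an unsigned version, in which part of the surface may be discarded.

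\begin{proposition}\label{count}
Let $S\subset\R^n$ be a compact embedded surface with boundary curves $\Gamma_i$. For distinct $x,y\in S$, let $\bar a(x,y)$ be the length of the component of $(y-x)/|y-x|$ normal to $T_xS$. Then, for every Borel set $G\subset S$,
\[
\area(S)\le\sum_i\frac{\length(\Gamma_i)^2}{4\pi}+2\area(S\setminus G)+\frac1\pi\int_{G\times G}\frac{\bar a(x,y)^2}{|y-x|^2}\,dx\,dy .
\]
\end{proposition}
\begin{proof}
Put $u=\#(\ell\cap G)$ and $v=\#(\ell\cap(S\setminus G))$. Almost every $\ell$ is transverse to $S$ and disjoint from $\partial S$, and then $u+v\equiv\sum_i\lambda(\ell,\Gamma_i)$ modulo $2$. The integer $u-u(u-1)-v$ is positive only for $u=1$, $v=0$. Therefore
\begin{equation}\label{parity}
u-u(u-1)-v\le\sum_i\lambda^2(\ell,\Gamma_i).
\end{equation}
Let $J_x$ be the absolute Jacobian of $p$ on $T_xS$. By the area formula and the Kac--Rice formula (cf.\ \cite{AW}),
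\begin{align*}
\int_{\mathcal L}u(u-1)\,d\ell&=\int_G\mathbb E\big[J_x\,\#\{y\in G\setminus\{x\}\mid p(y-x)=0\}\big]\,dx\\
&=\int_{G\times G}\frac{\mathbb E[J_xJ_y\mid p(y-x)=0]}{2\pi|y-x|^2}\,dx\,dy .
\end{align*}
Conditioned on $p(y-x)=0$, the map $p$ is the orthogonal projection onto $(y-x)^\perp$ followed by a standard Gaussian map. This projection multiplies areas in $T_xS$ by $\bar a(x,y)$. By the Cauchy--Schwarz inequality, the conditional expectation is at most
\[
2\,\bar a(x,y)\,\bar a(y,x)\le\bar a(x,y)^2+\bar a(y,x)^2 .
\]
Now integrate \eqref{parity}, and use \eqref{crofton} and \eqref{bp}.
\end{proof}

\section{Convergence to a disk}\label{convergence}
Throughout this section, $\eps_j\to0$, and $M_j$ is a complete $N$-manifold with $|K|\le\eps_j^2$ and injectivity radius at least $1/\eps_j$. We consider connected minimal surfaces $\Sigma_j\looparrowright M_j$ such that
\begin{equation}\label{normal}
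\area(\Sigma_j)=\pi,\qquad\limsup_{j\to\infty}\,\length(\partial\Sigma_j)\le2\pi .
\end{equation}
We drop the index $j$, assume it to be large, and write $o(1)$ for quantities that tend to zero uniformly as $j\to\infty$. The distance in the ambient manifold to a point $y$ is denoted by $r_y$, or simply $r$.

By the inequality of Hoffman and Spruck \cite{HS}, there is an absolute constant $c_0\ge1$ such that, for $\eps$ small,
\begin{equation}\label{hs}
\sqrt{\area(\Omega)}\le c_0\length(\partial\Omega)
\end{equation}
for all piecewise smooth domains $\Omega\subset\Sigma$. In particular $\partial\Sigma\ne\emptyset$. We begin with a variant of the diameter estimates of Simon \cite{simon} and Topping \cite{topping}.

\begin{lemma}\label{slab}
Let $t$ be a function on the image of $\Sigma$ which is $1$-Lipschitz for the distance of $M$, and takes all values in $[t_0,t_0+3\eta]$, where $0<\eta<1/\eps$. Then the set $\{t_0<t<t_0+3\eta\}$ contains a part of $\Sigma$ of area at least $\eta^2/(16c_0^2)$, or a part of $\partial\Sigma$ of length at least $\eta/(32c_0^2)$.
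\end{lemma}
\begin{proof}
Put $\beta=1/(4c_0)$. For each $s\in[t_0+\eta,t_0+2\eta]$ choose an interior point $x_s\in\Sigma$ with $t(x_s)=s$. Let $\alpha(\rho)$ be the area of $\Sigma$, and $l(\rho)$ the length of $\partial\Sigma$, in the open ball of $M$ with center $x_s$ and radius $\rho$. By \eqref{hs} and the coarea formula, $\alpha'+l\ge4\beta\sqrt\alpha$ almost everywhere.

Suppose that, for some $s$, we have $l(\rho)\le2\beta^2\rho$ for all $\rho\le\eta$. The function $\alpha-\beta^2\rho^2$ is positive for small $\rho$. As long as it is positive we have $\alpha'\ge2\beta^2\rho$, so it does not decrease. Hence $\alpha(\eta)\ge\beta^2\eta^2$.

Otherwise, every $s$ has a radius $\rho_s\le\eta$ with $l(\rho_s)>2\beta^2\rho_s$. Choose finitely many of the intervals $(s-\rho_s,s+\rho_s)$ that cover $[t_0+\eta,t_0+2\eta]$, with no point in more than two of them. Then $\sum\rho_s\ge\eta/2$, and no point of $\Sigma$ lies in more than two of the corresponding balls. So these balls contain boundary length at least $\beta^2\eta/2$.
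\end{proof}

Taking for $t$ a distance function, we see from \eqref{normal} that $\Sigma$ has diameter less than an absolute constant $D$ in $M$.

By Jost and Karcher \cite{JK}, if $|K|\le1$ and the injectivity radius is at least $1$, then the balls of a certain radius $\rho(N)$ carry coordinates with $g_{\alpha\beta}=\delta_{\alpha\beta}$ at the center and $|\partial g_{\alpha\beta}|\le c(N)$. After rescaling, we get a chart around $\Sigma$ in which
\begin{equation}\label{chart}
g_{\alpha\beta}=\delta_{\alpha\beta}+O(\eps),\qquad\partial g_{\alpha\beta}=O(\eps)
\end{equation}
at any bounded distance from $\Sigma$. By the geodesic equation, for $x,y\in\Sigma$,
\begin{equation}\label{chord}
y-x=\exp_x^{-1}(y)+O(\eps\dist(x,y)^2).
\end{equation}

In order to separate the sheets of $\Sigma$, we take an embedding of $\Sigma$ in $\R^4$, multiply it by a small constant, and pair it with the given immersion. This gives an embedded surface $S\subset M\times\R^4$. We take the constant so small that $S$ has diameter less than $D$, its mean curvature vector satisfies $|H|\le\eps$, and its area and boundary length exceed those of $\Sigma$ by at most $\eps$. The manifold $M\times\R^4$ still has $|K|\le\eps^2$ and injectivity radius at least $1/\eps$, and \eqref{chart}, \eqref{chord} hold in the product chart.

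For distinct $x,y\in S$, let $a(x,y)$ be the length of the component of $\nabla r_y(x)$ normal to $T_xS$. We define the \emph{excess}
\[
E(x)=\frac1\pi\int_S\frac{a(x,y)^2}{\dist(x,y)^2}\,dy .
\]
For each $j$ the integrand is bounded, so $E$ is continuous.

\begin{proposition}\label{excess}
We have $\int_S\min(E,1)=o(1)$.
\end{proposition}

Logarithmic potentials are a classical tool for this problem (cf.\ \cite{LSY,stone}). For a plane domain their gradient has a sharp bound, due to Ahlfors and Beurling \cite{AB}, but that bound fails when there are several sheets. We restore it by a sup-convolution. Its second derivatives are estimated by a reflection coupling (cf.\ \cite{cranston}) combined with a dilation.

\begin{proof}
Put $f=1-\frac12\min(E,1)$. Let $\mu$ be the measure on $S$ with density $f/\pi$, and let $m\in[\frac12,2]$ be its total mass. Fix $\eta\in(0,1)$ independent of $j$, and put $k=\sqrt{m+\eta}\le2$. For $0<\delta\le1$ consider
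\[
U(x)=\frac12\int_S\log(r_y(x)^2+\delta^2)\,d\mu(y),\qquad x\in M\times\R^4 .
\]
By Hessian comparison, $\Hess(r^2/2)\ge1-\eps^2r^2$ for $r<1/\eps$. Hence, at bounded distance from $S$, every tangent $2$-plane $P$ satisfies
\begin{equation}\label{trace}
\tr_P\Hess U\ge2\int_S\frac{\delta^2+r^2|\nabla^\perp r|^2}{(r^2+\delta^2)^2}\,d\mu-4\eps^2,
\end{equation}
where $\nabla^\perp$ is the component of the gradient normal to $P$. For $x\in S$, let $h_\delta(x)$ be the minimum of $2$ and the first term on the right of \eqref{trace}, taken with $P=T_xS$. At interior points this term has a limit as $\delta\to0$, which is at least $2f+E\ge2$. Thus $h_\delta\to2$.

Let $q(d)\in(0,k]$ be the positive root of $q^2+qd=k^2$, and let $C(d)=\int_0^dq$. (In the plane, a point at distance $q$ from the origin is at distance $d$ from its inverse in the circle of radius $k$.) Since $k^2/(d+k)\le q\le k$, we have
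\[
(m+\eta)\log(1+d/2)\le C(d)\le2d .
\]
Choose $D'\ge D+1$, depending only on $D$ and $\eta$, such that
\[
m\log(d+D+1)-C(d)<-2(D+1)\qquad\text{for }d\ge D'.
\]
Let $B$ be the closed ball of radius $D+D'$ around a point of $S$, and define
\[
\Phi(x)=\max_{x'\in B}\big(U(x')-C(\dist(x,x'))\big).
\]
This function is $k$-Lipschitz. Let $x\in S$. Testing with a point at distance $D+1$ from $x$ shows $\Phi(x)\ge-2(D+1)$. So a maximum point $x'$ has $d=\dist(x,x')<D'$, and is interior to $B$.

We claim that $\Phi$ is touched from below at $x$ by a smooth function $\psi$ with
\begin{equation}\label{barrier}
\tr_P\Hess\psi\ge h_\delta(x)-c_\eta\eps^2,\qquad P=T_xS,
\end{equation}
where $c_\eta$ depends only on $\eta$. If $x'=x$ we take $\psi=U$.

Suppose $d>0$. Let $e$ be the unit vector at $x$ pointing to $x'$, and let $\tau$ be the parallel transport from $x$ to $x'$. Put $\Lambda=k^2/q(d)^2$, so that
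\[
1\le\Lambda\le(1+d/k)^2,\qquad d=(\Lambda-1)q,\qquad q'=-\frac1{1+\Lambda}.
\]
For tangent vectors $v$ at $x$ we set $Rv=\Lambda\,\tau(v-2\langle v,e\rangle e)$, and
\[
\psi(\exp_xv)=U(\exp_{x'}Rv)-C\big(\dist(\exp_xv,\exp_{x'}Rv)\big).
\]
Near $x$ we have $\psi\le\Phi$, with equality at $x$. For a unit vector $v$, let $d(t)=\dist(\exp_xtv,\exp_{x'}tRv)$. We apply the variation formulas for the length to the field that interpolates linearly, in a parallel frame, between $v$ and $Rv$. They give
\begin{gather*}
d'(0)=-(1+\Lambda)\langle v,e\rangle,\\
d''(0)\le\frac{(\Lambda-1)^2}{d}\big(1-\langle v,e\rangle^2\big)+\eps^2\Lambda^2d .
\end{gather*}
Let $\sigma$ be the length of the component of $e$ normal to $P$. Summing over an orthonormal basis of $P$, the second term of $\psi$ contributes to $\tr_P\Hess\psi$ at least
\begin{equation}\label{cost}
(1+\Lambda)(1-\sigma^2)-(\Lambda-1)(1+\sigma^2)-O_\eta(\eps^2)=2-2\Lambda\sigma^2-O_\eta(\eps^2).
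\end{equation}
The first term contributes $\Lambda^2\tr_{RP}\Hess U(x')$. Since $x'$ is a maximum point, $\nabla U(x')=q\,\tau e$, and the component of this vector normal to $RP$ has length $q\sigma$. By the Cauchy--Schwarz inequality, at $x'$ and with respect to the plane $RP$,
\[
q^2\sigma^2\le m\int_S\frac{r^2|\nabla^\perp r|^2}{(r^2+\delta^2)^2}\,d\mu .
\]
So, by \eqref{trace}, the first term contributes at least $2\Lambda^2q^2\sigma^2/m-O_\eta(\eps^2)$. As $\Lambda q^2=k^2\ge m$, this compensates the term $-2\Lambda\sigma^2$ in \eqref{cost}, and \eqref{barrier} follows.

Since $\psi$ touches a $k$-Lipschitz function from below, $|\nabla\psi(x)|\le k$. Thus \eqref{barrier} gives
\[
\Delta_S\Phi\ge h_\delta-c_\eta\eps^2-k\eps
\]
in the barrier sense on the interior of $S$. The right hand side is continuous, so the inequality holds also in the sense of distributions. Indeed, if $w$ is smooth on an open set and $\Delta_Sw$ is smaller than the right hand side, then $\Phi-w$ obeys the maximum principle against harmonic functions, and is therefore subharmonic. We test with $\min(1,\dist_S(\cdot,\partial S)/t)$, and let first $t\to0$ and then $\delta\to0$. The result is
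\[
(2-c_\eta\eps^2-k\eps)\area(S)\le k\length(\partial S).
\]
By \eqref{normal}, $\liminf_j(m+\eta)\ge1$. As $\eta$ is arbitrary, $m\ge1-o(1)$, and so
\[
\int_S\min(E,1)=2(\area(S)-\pi m)=o(1).\qedhere
\]
\end{proof}

Let $\Gamma$ be a longest boundary curve of $\Sigma$, and let $\Gamma'$ be the union of the other ones. We denote their lengths by $L_1$ and $L'$.

\begin{proposition}\label{dominant}
We have $L_1\to2\pi$ and $L'\to0$.
\end{proposition}
\begin{proof}
We view $S$ in $\R^{N+4}$ through the chart, and apply Proposition \ref{count} with $G=\{E<1\}$. By Proposition \ref{excess}, both $\area(S\setminus G)$ and $\int_GE$ tend to zero. By \eqref{chart} and \eqref{chord},
\[
\frac{\bar a(x,y)}{|y-x|}\le2\,\frac{a(x,y)}{\dist(x,y)}+O(\eps),
\]
so the integral over $G\times G$ tends to zero as well. Hence the lengths $L_i$ of the boundary curves satisfy
\[
L_1(L_1+L')\ge\sum_iL_i^2\ge4\pi^2-o(1).
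\]
The statement follows, since $L_1+L'\le2\pi+o(1)$.
\end{proof}

We return to $\Sigma$, viewed in $\R^N$ through the chart. Let $\gamma\colon\R/2\pi\mathbb Z\to\R^N$ parametrize $\Gamma$ with constant speed in $M$. We translate the chart so that $\gamma$ has mean zero.

\begin{proposition}\label{disk}
After passing to a subsequence, $\gamma$ converges in $W^{1,2}$, and so uniformly, to the arc-length parametrized boundary of a flat unit disk $\mathbb D\subset\R^N$ centered at the origin. Moreover, $\Sigma$ lies within distance $o(1)$ of $\mathbb D$.
\end{proposition}
\begin{proof}
By \eqref{chart}, the field $X(x)=x$ has $\dv_\Sigma X=2+o(1)$. The divergence theorem and Proposition \ref{dominant} give $\int|\gamma|\ge2\pi-o(1)$, whence $\int|\gamma|^2\ge2\pi-o(1)$. On the other hand $|\gamma'|=1+o(1)$. So the Fourier coefficients $c_n$ of $\gamma$ satisfy $c_0=0$ and $\sum(n^2-1)|c_n|^2=o(1)$. A subsequence then converges in $W^{1,2}$ to a curve $u\cos t+v\sin t$. This curve has unit speed, so $u,v$ are orthonormal.

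Let $\{|x-o|\le\rho\}$ be a ball containing $\mathbb D$. The field
\[
X(x)=(|x-o|-\rho)_+^2\,(x-o)
\]
has $\dv_\Sigma X\ge2(|x-o|-\rho)_+^2-o(1)$, and its flux through $\partial\Sigma$ tends to zero. Thus, for every $\eta>0$, the area of $\Sigma$ in $\{|x-o|>\rho+\eta\}$ tends to zero. So does the length of $\partial\Sigma$ in that set. By Lemma \ref{slab} with $t=|x-o|/2$, the surface is eventually contained in $\{|x-o|<\rho+7\eta\}$. This finishes the proof, because $\mathbb D$ is the intersection of the balls that contain it.
\end{proof}

\section{Proof of Theorem \ref{main}}
Model disks satisfy \eqref{iso} with equality. We must show that any other minimal surface of small area satisfies it strictly. We can assume $|\kappa|\le1$: necessarily $\kappa\ge-1$, and the case $\kappa>1$ follows from the case $\kappa=1$.

Suppose, on the contrary, that there is a sequence of manifolds, constants $\kappa$ and minimal surfaces as in the theorem, none of them a model disk, with $A\to0$ and
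\begin{equation}\label{contra}
L\le\sqrt{4\pi A-\kappa A^2}.
\end{equation}
The right hand side divided by $A$ is strictly decreasing in $A$. So a disconnected surface satisfying \eqref{contra} has a component that satisfies it strictly, and we can assume that the surfaces are connected. We rescale so that $A=\pi$. Then $\kappa=o(1)$, and we are in the situation of Section \ref{convergence}, whose notation we keep.

A round disk of perimeter $l$ in $\mathbb M^2_\kappa$ (the smaller one, if $\kappa>0$) has area
\[
\mathcal A(l)=\frac{l^2}{2\pi+\sqrt{4\pi^2-\kappa l^2}} .
\]
This function converges to $l^2/4\pi$ smoothly on bounded sets, and \eqref{contra} reads
\begin{equation}\label{contra2}
A\ge\mathcal A(L_1+L').
\end{equation}

\subsection{Radial fields}
Let $\sn$ be the solution of $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. Put $\cs=\sn'$, and
\[
T(r)=\frac1{\sn r}\int_0^r\sn=\frac{\sn r}{1+\cs r}.
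\]
Fix a point $y$ in the image of $\Sigma$, but not in that of $\partial\Sigma$. Let $r=r_y$, and let $a$ be the length of the component of $\nabla r$ normal to $\Sigma$. Since $K\le\kappa$ along the geodesics from $y$ to the points of $\Sigma$, Hessian comparison gives
\[
\dv_\Sigma(\phi(r)\nabla r)\ge(1-a^2)\,\phi'+(1+a^2)\,\phi\,\frac{\cs r}{\sn r}
\]
for every function $\phi\ge0$. In particular (cf.\ \cite{CG1,CG2}),
\begin{equation}\label{fields}
\dv_\Sigma(T\nabla r)\ge1-\kappa a^2T^2,\qquad\dv_\Sigma\frac{\nabla r}{\sn r}\ge\frac{2a^2\cs r}{\sn^2r}.
\end{equation}
Let $\nu$ be the outer conormal of $\partial\Sigma$. On $\Gamma$ we have
\begin{equation}\label{w}
\partial_\nu r\le w:=\sqrt{1-\dot r^2},
\end{equation}
where the dot is the derivative with respect to arc-length. We set
\[
\Theta=\int_\Gamma\frac w{\sn r},\qquad Q=\int_\Gamma wT,\qquad F=\int_\Sigma\frac{2a^2\cs r}{\sn^2r}\ge0 .
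\]
Thus $\Theta$ and $Q$ are the angle and the area of the comparison cone of curvature $\kappa$ over $\Gamma$, with vertex $y$.

We integrate \eqref{fields}, using \eqref{w} on $\Gamma$ and $\partial_\nu r\le1$ on $\Gamma'$. The second field has flux $2\pi$ out of each preimage of $y$. Also, $|\kappa|\int_\Sigma a^2T^2\le o(1)F$, because $r\le D$. We obtain
\begin{align}
A&\le Q+\int_{\Gamma'}T+o(1)F,\label{area}\\
\Theta-2\pi&\ge F-\int_{\Gamma'}\frac1{\sn r}.\label{angle}
\end{align}

\subsection{The choice of the vertex}
Let $\Pi$ be the orthogonal projection of $\R^N$ onto the plane of $\mathbb D$. Put $s=1/400$, and consider the annulus
\[
Z=\{z\in\mathbb D\mid s\le1-|z|^2\le2s\},
\]
which has area $\pi s$.

\begin{proposition}\label{vertex}
The point $y$ can be chosen so that $z=\Pi y$ lies in $Z$, and
\[
\int_{\Gamma'}\Big(T+\frac s{\sn r}\Big)\le(0.9+o(1))L'.
\]
\end{proposition}
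\begin{proof}
For $z\in Z$ let
\[
J(z)=\int_{\Gamma'}\Big(\frac{|z-\Pi x|}2+\frac s{|z-\Pi x|}\Big)dx .
\]
By Proposition \ref{disk}, $|\Pi x|\le1+o(1)$. Since $Z$ is centrally symmetric, the mean of $|z-\Pi x|^2$ over $Z$ is at most $2+o(1)$. The mean of $1/|z-\Pi x|$ is at most $2/\sqrt s$, its value for a disk of area $\pi s$ centered at $\Pi x$. Hence the mean of $J$ is at most
\[
\Big(\frac1{\sqrt2}+2\sqrt s+o(1)\Big)L'\le0.81\,L'.
\]
It follows that $J\le0.9\,L'$ on at least one tenth of $Z$.

The projection of a curve of $\Gamma'$ with length $L_i$ lies in a disk of radius $L_i$. These disks have total area at most $\pi L'^2=o(1)$. So we can take $z\in Z$ outside them, with $J(z)\le0.9\,L'$. The projection of $\Gamma$ winds once around $z$, and the other boundary curves have winding number zero. By degree theory modulo $2$, we have $z=\Pi y$ for some $y\in\Sigma$, and $y$ is not in the image of $\partial\Sigma$. Finally, by \eqref{chord} and Proposition \ref{disk},
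\[
(1-o(1))\,|z-\Pi x|\le r(x)\le|z-\Pi x|+o(1)
\]
for $x\in\Gamma'$. The result follows, as $T=(1+o(1))\,r/2$ and $\sn r=(1+o(1))\,r$.
\end{proof}

\subsection{The area of the cone}
From now on $y$ and $z$ are those of Proposition \ref{vertex}. The next estimate says that increasing the angle of the cone lowers the bound on its area at a definite rate. This rate is small, because the vertex is close to $\Gamma$.

\begin{proposition}\label{cone}
There is a number $b=\frac12(1-|z|^2)+o(1)$ such that
\[
Q\le\mathcal A(L_1)-b\,(\Theta-2\pi).
\]
\end{proposition}
\begin{proof}
Put $\theta=\Theta/2\pi$ and $W=\int_\Gamma w^2$. By Proposition \ref{disk}, $y=z+o(1)$, and this point stays at a positive distance from $\Gamma$. By the same proposition and \eqref{chord}, $\Theta$ and $W$ differ by $o(1)$ from their euclidean values for the circle $\partial\mathbb D$ and the vertex $z$. That is, $\theta=1+o(1)$ and
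\begin{align*}
W&=\int_0^{2\pi}\Big(1-\frac{|z|^2\sin^2t}{1+|z|^2-2|z|\cos t}\Big)dt+o(1)\\
&=2\pi-\pi|z|^2+o(1).
\end{align*}
Consider the curve in $\mathbb M^2_\kappa$ with polar coordinates $(r,\varphi)$, where $r$ is the given function along $\Gamma$, and $\dot\varphi=w/(\theta\sn r)$. The angle $\varphi$ is non-decreasing, with total increment $2\pi$. So the curve is closed, and it surrounds a star-shaped region of area $\int T\sn r\,d\varphi=Q/\theta$. This region lies in a ball of radius $D$, hence in a hemisphere if $\kappa>0$. The length of the curve is
\[
\int_\Gamma\sqrt{1+(\theta^{-2}-1)w^2}\le L_1+(\theta^{-2}-1)\frac W2 .
\]
The isoperimetric inequality of $\mathbb M^2_\kappa$ gives $Q\le\chi(\theta)$, where
\[
\chi(t)=t\,\mathcal A\Big(L_1+(t^{-2}-1)\frac W2\Big).
\]
We have $\chi(1)=\mathcal A(L_1)$. For $t$ between $1$ and $\theta$,
\[
\chi'(t)=\pi-W+o(1)=-\pi(1-|z|^2)+o(1),
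\]
and we conclude by the mean value theorem.
\end{proof}

Note that $s/2-o(1)\le b\le s+o(1)$. Combining \eqref{area}, Proposition \ref{cone} and \eqref{angle}, and then using Proposition \ref{vertex}, we get for large $j$
\begin{align*}
A&\le\mathcal A(L_1)-(b-o(1))F+\int_{\Gamma'}\Big(T+\frac b{\sn r}\Big)\\
&\le\mathcal A(L_1)-\frac s4F+0.95\,L'.
\end{align*}
Since $\mathcal A'=1+o(1)$ on $[L_1,L_1+L']$, it follows that
\begin{equation}\label{final}
A\le\mathcal A(L_1+L')-\frac s4F-0.04\,L'.
\end{equation}
In view of \eqref{contra2}, we must have $F=0$, $L'=0$ and $A=\mathcal A(L)$. To reach a contradiction, it remains to show that $\Sigma$ is a model disk.

\subsection{The case of equality}
Now $\partial\Sigma=\Gamma$, and $a\equiv0$, so $\nabla r$ is tangent to $\Sigma$. By \eqref{area}, \eqref{angle} and Proposition \ref{cone} we have $A\le Q\le\mathcal A(L_1)=A$. Hence equality holds everywhere in \eqref{w}, and in the first inequality of \eqref{fields}. This means that
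\[
\partial_\nu r\ge0\quad\text{on }\partial\Sigma,\qquad\Delta_\Sigma r=\frac{\cs r}{\sn r}\quad\text{on }\Sigma\setminus\{r=0\}.
\]
As $r$ has unit gradient on $\Sigma$, the Riccati equation shows that the Gauss curvature of $\Sigma$ is
\[
-\partial_r(\Delta_\Sigma r)-(\Delta_\Sigma r)^2=\kappa .
\]
By the Gauss equation this curvature equals $K(T\Sigma)-\frac12|\mathrm{II}|^2$, where $\mathrm{II}$ is the second fundamental form. Since $K\le\kappa$, the surface is totally geodesic.

Because $\partial_\nu r\ge0$, the flow of $-\nabla r$ does not leave $\Sigma$, and it carries every point to a preimage of $y$. The points carried to a given preimage form an open set. As $\Sigma$ is connected, there is only one preimage. Geodesic polar coordinates around it identify $\Sigma$ isometrically with a star-shaped domain of $\mathbb M^2_\kappa$. This domain attains equality in the isoperimetric inequality, so it is a round disk. Thus $\Sigma$ is a model disk, contrary to our assumption, and Theorem \ref{main} is proved.\qed

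\end{document}
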